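\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\Var}{\operatorname{Var}_A}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Number of dislocations]{Number of dislocations of magnetic
eigenfunctions on simply connected planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a magnetic field, the eigenfunctions of a planar billiard are complex and
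typically vanish at isolated points. These are the wavefront dislocations
studied by Berry and Robnik. We prove that their number, counted with strength,
is unbounded on every smooth simply connected domain, for every smooth magnetic
field and every finite set of Aharonov--Bohm fluxes. In fact, almost all
Dirichlet eigenfunctions of frequency $\lambda$ have at least
$\lambda^{1/2}(\log\lambda)^{-2-\epsilon}$ dislocations. No ergodicity, symmetry
or genericity is assumed. The proof uses a sharp inequality which bounds the
variation of the phase along the boundary by the number of dislocations and the
total flux.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded simply connected domain with $C^\infty$
boundary, and let $P\subset\Omega$ be a finite set, possibly empty. Fix a
magnetic potential
\[
A=A_0+\sum_{p\in P}\alpha_p\,d\arg(x-p),\qquad 0<\alpha_p<1,
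\]
where $A_0$ is a smooth real one-form on $\overline\Omega$, and write
$dA_0=B\,dx$. The field thus has a smooth part $B$ and an Aharonov--Bohm flux
line at each point of $P$. Let $V\ge0$ be smooth on $\overline\Omega$, and put
$D=d-iA$ and $H=-D_1^2-D_2^2+V$. We study the eigenvalue problem
\[
\left\{\begin{array}{ll}
H\psi=\lambda^2\psi&\text{in }\Omega\setminus P,\\
\psi=0&\text{on }\pO,
\end{array}\right.
\]
where $H$ is the Friedrichs extension from $C_0^\infty(\Omega\setminus P)$.
Throughout, $\{\psi_j\}$ is an arbitrary orthonormal basis of eigenfunctions,
with frequencies $0<\lambda_1\le\lambda_2\le\cdots$.

The \emph{dislocation set} of an eigenfunction $\psi$ is
\[
Z_\psi=\{x\in\Omega\setminus P:\psi(x)=0\}\cup P .
\]
Suppose that it is finite. The \emph{strength} $m(z)$ of $z\in Z_\psi$ is then
the winding number of $\psi$ along a small counterclockwise circle about $z$,
and the number of dislocations is
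\[
N(\psi)=\sum_{z\in Z_\psi}|m(z)| .
\]
A non-degenerate zero contributes $1$ to this sum. If $Z_\psi$ is infinite, as
it is when $\psi$ vanishes on a curve, we put $N(\psi)=\infty$.

The problem of counting dislocations goes back to Berry and Robnik \cite{BR},
who computed them numerically in a chaotic Aharonov--Bohm billiard. The random
wave model has $\lambda^2/4\pi$ zeros per unit area \cite{BD,HGD}, so for a
chaotic billiard one expects $N(\psi_j)$ to be of order $j$. To our knowledge,
it has been open even whether $N(\psi_j)$ is unbounded for a general domain and
field. Our main result answers this question, with a polynomial rate.

\begin{theorem}\label{main}
Let $\Omega$, $A$, $V$ and $\{\psi_j\}$ be as above, and let $\epsilon>0$.
There is a set $S\subset\mathbb N$ of density one such that
\[
N(\psi_j)\ge\frac{\lambda_j^{1/2}}{(\log\lambda_j)^{2+\epsilon}},
\qquad j\in S .
\]
In particular, $N(\psi_j)\to\infty$ along $S$.
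\end{theorem}

Since $\lambda_j^2\asymp j$, the bound is $j^{1/4}$ up to logarithms. We do not
reach the order $j$ that is expected in the chaotic case.

Theorem \ref{main} is a consequence of the following estimate, which also
controls the exceptional set.

\begin{theorem}\label{mean}
There is a constant $C=C(\Omega,A,V)$ such that for all $\Lambda\ge2$,
\[
\sum_{\lambda_j\le\Lambda}\frac1{1+N(\psi_j)}
\le C\Lambda^{3/2}(\log\Lambda)^2 .
\]
\end{theorem}

Thus, for $K\ge1$, at most $O(K\Lambda^{3/2}\log^2\Lambda)$ of the roughly
$\Lambda^2$ eigenfunctions with $\lambda_j\le\Lambda$ have $K$ or fewer
dislocations.

\subsection{Outline of the proof of Theorem \ref{mean}}

A nodal line can be detected where it meets the boundary, but a dislocation is
an interior point and the boundary data may have no zeros at all. We therefore
measure how much the phase of the boundary data turns. Let $\nu$ be the outward
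unit normal.

\begin{definition}
The \emph{Cauchy data} of an eigenfunction $\psi$ of frequency $\lambda$ is
$u=\lambda^{-1}\partial_\nu\psi|_{\pO}$. Its \emph{phase variation} is
\[
\Var(u)=\sup\left\{\Big|\int_{\pO}\frac{u}{|u|}\,\overline{D\varphi}\,\Big|\ :\
\varphi\in C^\infty(\pO),\ |\varphi|\le1\right\}.
\]
We write $u_j$ for the Cauchy data of $\psi_j$.
\end{definition}

By Lemma \ref{order} below, $u$ has finitely many zeros, each of finite order.
Hence $u/|u|$ is piecewise smooth, and $\Var(u)$ is the total mass of the
measure $D(u/|u|)$. Explicitly, it is $\int_{\pO}|d\arg u-A|$ plus twice the
number of zeros of odd order.

The proof has an analytic half and a topological half. The first says that the
phase variation is usually large.

\begin{theorem}\label{analytic}
For $\Lambda\ge2$,
\[
\sum_{\lambda_j\le\Lambda}\frac1{1+\Var(u_j)}
\le C\Lambda^{3/2}(\log\Lambda)^2 .
\]
\end{theorem}

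The second holds for each individual eigenfunction.

\begin{theorem}\label{topology}
Let $\Phi=\int_\Omega|B|\,dx+2\pi\sum_{p\in P}\alpha_p$. Every eigenfunction
$\psi$, with Cauchy data $u$, satisfies
\[
\Var(u)\le2\pi N(\psi)+\Phi .
\]
\end{theorem}

The phase variation includes all back-and-forth motion of the phase, so this
inequality does not follow from the argument principle. The reason for it is
that the probability current of $\psi$ is divergence free and has $\pO$ as a
streamline. Along a streamline the covariant phase is monotone. Its variation
is therefore a circulation, and Stokes' theorem computes a circulation from the
enclosed dislocations and flux.

\subsection{Outline of the proof of Theorem \ref{analytic}}

Put
\[
I_\Lambda=\{j:\Lambda/2<\lambda_j\le\Lambda\}.
\]
We estimate the $L^1$ norm of the Cauchy data from both sides. In the next two
statements $\Lambda$ is large.

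\begin{proposition}\label{lower}
There is $c>0$ such that $\|u_j\|_{L^1(\pO)}\ge c\Lambda^{-1/4}$ for all but
$O(\Lambda^{3/2})$ indices $j\in I_\Lambda$.
\end{proposition}

\begin{proposition}\label{upper}
We have
\[
\sum_{j\in I_\Lambda}\frac{\|u_j\|_{L^1(\pO)}^2}{1+\Var(u_j)}
\le C\Lambda(\log\Lambda)^2 .
\]
\end{proposition}

The upper bound comes from the fact that the integral of $u_j$ against a fixed
function is typically $O(\Lambda^{-1/2})$. If the phase of $u_j$ varies little,
then $\|u_j\|_{L^1}$ is controlled by few such integrals.

For the lower bound, a Rellich identity shows that $\|u_j\|_{L^2}\ge c$ for most
$j$. Combining this with a sup norm bound of order $\Lambda^{1/2}$ would give
only $\|u_j\|_{L^1}\ge c\Lambda^{-1/2}$, which is too weak. We use instead a
boundary integral equation whose kernel is $O(\Lambda^{1/2})$. Up to small
errors it yields $\|u_j\|_{L^2}^2\le C\Lambda^{1/2}\|u_j\|_{L^1}^2$. This step
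involves a single passage across the domain, and so it needs no information on
the billiard dynamics.

\subsection{Related and future work}

The comparison of the $L^1$ norm of Cauchy data with their periods, the latter
being bounded by a Kuznecov sum and Chebyshev's inequality, is a technique of
Jung and Zelditch \cite{JZ}; see also \cite{GRS}. In \cite{JZ} it is combined
with quantum ergodicity, improved sup norm bounds and Euler's formula to count
nodal domains of real eigenfunctions on dispersing billiards. Without a
magnetic field, the Kuznecov sum is evaluated asymptotically in \cite{HHHZ},
the Rellich lower bound is studied in \cite{HT}, and the boundary integral
equation is used in \cite{HZ}. We prove the magnetic versions that we need.

Earlier results on complex zeros concern mainly their existence or their local
structure. Gichev \cite{Gi} proved that two eigenfunctions with the same
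positive eigenvalue on a closed manifold with $b_1=0$ have a common zero. Wong
\cite{Wo} extends a related theorem of Schwartzman for Schr\"odinger operators.
For half-integer fluxes and $B=0$, eigenfunctions can be chosen real on a double
cover, and their nodal lines are studied in \cite{HHOO}.

Gu and Yau \cite{GY} and Xie, Yau and Zhang \cite{XYZ} have recently proved
lower bounds for the number of critical points of real eigenfunctions $\phi$ on
closed surfaces. In flat space these points are the zeros of
$\phi_{x_1}+i\phi_{x_2}$, whose stream function is a multiple of
$|\nabla\phi|^2+\lambda^2\phi^2$. Our identity \eqref{circ} is the magnetic
counterpart of \cite[Proposition 2.2]{GY}. Their arguments go on to use that
the stream function is the energy density, which is not so for a general
complex eigenfunction. The passage from \eqref{circ} to the boundary is a
variant of the proof of Kato's inequality up to the boundary \cite{BP}.

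Several questions remain. We do not know whether $N(\psi_j)\to\infty$ along the
full sequence. Proposition \ref{upper} and Theorem \ref{topology} would give
$N(\psi_j)\ge\lambda_j(\log\lambda_j)^{-2-\epsilon}$ for almost all $j$ on any
billiard for which $\|u_j\|_{L^1}\ge c$ for almost all $j$. Finally, multiply
connected domains need a different argument; see Remark \ref{sharp}.

\section{Background on magnetic billiards}\label{background}

Constants $c,C$ depend only on $\Omega$, $A$ and $V$ unless we say otherwise.
We write $\|\cdot\|_q$ for the $L^q$ norm on $\Omega$ or on $\pO$, as
appropriate, and we identify one-forms with vector fields. We extend $A_0$ and
$V$ smoothly to $\R^2$.

\subsection{The form domain and Weyl bounds}

Expanding $F\in C_0^\infty(\Omega\setminus P)$ in Fourier series on circles
about $p\in P$ gives the magnetic Hardy inequality \cite{LW},
\[
\min(\alpha_p,1-\alpha_p)^2\int\frac{|F|^2}{|x-p|^2}\,dx
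\le\int\big|dF-i\alpha_pF\,d\arg(x-p)\big|^2dx ,
\]
where both integrals are over a small disc about $p$. The rest of $A$ is
bounded on this disc. Hence
\begin{equation}\label{hardy}
F/|x-p|\in L^2(\Omega)\quad\text{for every $F$ in the form domain of $H$.}
\end{equation}
The form domain therefore embeds in $H^1_0(\Omega)$, and the spectrum is
discrete. Eigenfunctions are smooth on $\overline\Omega\setminus P$ and satisfy
$\|D\psi_j\|_2\le\lambda_j$. Since $|\nabla|\psi_j||\le|D\psi_j|$,
Ladyzhenskaya's inequality gives
\begin{equation}\label{L4}
\|\psi_j\|_4\le C\lambda_j^{1/2}.
\end{equation}

\begin{lemma}\label{weyl}
For large $\Lambda$ and $x\in\Omega\setminus P$,
\[
\sum_{\lambda_j\le\Lambda}|\psi_j(x)|^2\le C\Lambda^2,
\qquad
c\Lambda^2\le\#\{j:\lambda_j\le\Lambda\}\le C\Lambda^2 .
\]
\end{lemma}

\begin{proof}
The diamagnetic inequality holds for the Dirichlet realization of $H$ on any
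open set on which $A$ is locally square integrable (see \cite{HS}). On
$\Omega\setminus P$ it gives $|e^{-tH}F|\le e^{t\Delta}|F|$, where $\Delta$ is
the Laplacian of $\R^2$. Thus $|e^{-tH}F(x)|\le(8\pi t)^{-1/2}\|F\|_2$, and by
duality
\[
\sum_je^{-2t\lambda_j^2}|\psi_j(x)|^2\le(8\pi t)^{-1}.
\]
Taking $t=\Lambda^{-2}$ proves the first bound, and integration in $x$ gives the
upper bound for the counting function. On functions supported in a fixed closed
disc in $\Omega\setminus P$, the quadratic form of $H$ is at most
$2\|\nabla F\|_2^2+C\|F\|_2^2$. The lower bound follows from the min-max
principle and Weyl's law for this disc.
\end{proof}

\subsection{Order of vanishing at the boundary}

We use Aronszajn's theorem in the following form \cite[Theorem 17.2.6]{Ho}. If a
complex $H^2_{\rm loc}$ function on a connected open set satisfies
$|\Delta F|\le C(|F|+|\nabla F|)$ locally, and vanishes to infinite order at a
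point, then it is identically zero.

\begin{lemma}\label{order}
An eigenfunction $\psi$ vanishes to finite order at each point of $\pO$. Its
Cauchy data has finitely many zeros, each of finite order.
\end{lemma}

\begin{proof}
The Riemann map extends to a diffeomorphism of the closures. Hence near
$y\in\pO$ there is a conformal coordinate $z$, smooth up to the boundary, in
which $\Omega$ is the upper half of a disc centred at $y$. In this coordinate
$|\Delta\psi|\le C(|\psi|+|\nabla\psi|)$, with $C$ depending on $\lambda$. The
odd extension of $\psi$ across the diameter lies in $H^2$ and satisfies the same
inequality. If $\psi$ vanished to infinite order at $y$, it would vanish near
$y$, and then on all of the connected set $\Omega\setminus P$.

So the Taylor series of $\psi$ at $y$ has a first non-zero term, of some degree
$n\ge1$. This term is harmonic, by the differential inequality, and it vanishes
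on the diameter. It is therefore a multiple of $\Im z^n$. It follows that
$\partial_\nu\psi|_{\pO}$ vanishes to order exactly $n-1$ at $y$.
\end{proof}

\section{An $L^2$ lower bound for the Cauchy data}

The flux lines obstruct the usual Rellich identity. We cut the multiplier off
near them, and use Lemma \ref{weyl} to show that this is harmless for most
eigenfunctions.

\begin{lemma}\label{rellich}
There is $c_0>0$ such that, for large $\Lambda$, we have $\|u_j\|_2\ge c_0$ for
all but $O(\Lambda)$ indices $j\in I_\Lambda$.
\end{lemma}

\begin{proof}
Write $\psi=\psi_j$ and $\lambda=\lambda_j$, and sum over repeated indices
$a,b\in\{1,2\}$. On $\overline\Omega\setminus P$ define
\[
T_{ab}=\Re\big(D_a\psi\,\overline{D_b\psi}\big)
-\tfrac12\delta_{ab}\big(|D\psi|^2-\lambda^2|\psi|^2\big).
\]
Its trace is $\lambda^2|\psi|^2$. On $\pO$ we have
$T_{ab}\nu_a=\frac12|\partial_\nu\psi|^2\nu_b$. The eigenvalue equation gives
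\[
\partial_aT_{ab}=V\Re\big(\psi\,\overline{D_b\psi}\big)
+\Re\big(D_a\psi\,\overline{[D_a,D_b]\psi}\big).
\]
As $[D_1,D_2]=-iB$, this is $O(|\psi||D\psi|)$, and its $L^1$ norm is
$O(\lambda)$.

Let $U_t=\{x:\dist(x,P)<t/\Lambda\}$. Choose a smooth function $0\le\eta\le1$
which is $0$ on $U_1$ and $1$ outside $U_2$, with $|\nabla\eta|\le C\Lambda$.
The divergence theorem, applied to the vector field with components
$T_{ab}\,\eta x_b$, gives
\[
\frac12\int_{\pO}(x\cdot\nu)|\partial_\nu\psi|^2ds
\ge\lambda^2-C\lambda-C\Lambda\int_{U_2}\big(|D\psi|^2+\lambda^2|\psi|^2\big)dx.
\]
Next test the equation against $\tilde\eta^2\psi$, where $\tilde\eta$ is $1$ on
$U_2$, is supported in $U_3$, and has gradient $O(\Lambda)$. This gives
$\int_{U_2}|D\psi|^2\le C\Lambda^2\int_{U_3}|\psi|^2$. Dividing by $\lambda^2$,
we obtain
\[
C\|u_j\|_2^2\ge1-\frac C\Lambda-C\Lambda\int_{U_3}|\psi_j|^2dx .
\]
The area of $U_3$ is $O(\Lambda^{-2})$. By Lemma \ref{weyl}, the sum of the last
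term over $j\in I_\Lambda$ is $O(\Lambda)$ in absolute value. So that term
exceeds $1/2$ in absolute value for only $O(\Lambda)$ indices.
\end{proof}

\section{The boundary integral equation: Proof of Proposition \ref{lower}}

We apply Green's formula to $\psi_j$ and an approximate dipole solution with its
pole at a point $y\in\pO$. All estimates in this section are uniform in $y$.
Let $(r,\vartheta)$ be polar coordinates centred at $y$, with $\vartheta=0$ in
the direction $\nu(y)$.

\subsection{The radial gauge}

Remove from $\R^2$ the rays $\{y+t(p-y):t\ge1\}$ for $p\in P$. The remaining
open set is star-shaped about $y$. On it $A$ is smooth and $dA=B\,dx$. Let
$\Theta(x)$ be the integral of $A$ along the segment from $y$ to $x$. The
homotopy formula gives
\[
A':=A-d\Theta=\beta\,r^2d\vartheta,\qquad
\beta(x)=\int_0^1t\,B\big(y+t(x-y)\big)\,dt .
\]
The fluxes do not appear in $A'$, and $A'\cdot\nabla=\beta\,\partial_\vartheta$.
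Therefore
\begin{equation}\label{gauge}
H(e^{i\Theta}F)=e^{i\Theta}\big(-\Delta F+2i\beta\,\partial_\vartheta F+qF\big),
\end{equation}
where $\beta$ and $q=i\operatorname{div}A'+|A'|^2+V$ are bounded on
$\overline\Omega$.

\subsection{A dipole cut off in the shadows of the fluxes}

Let $h=-\frac\pi2Y_1$, where $Y_1$ is the Bessel function of the second kind. As
$t\to0$ we have $th(t)\to1$ and $t^2h'(t)\to-1$. For $t\ge1$, the functions
$h,h',h''$ are $O(t^{-1/2})$. In particular,
\begin{equation}\label{hbound}
|h(t)|\le C(t^{-1}+t^{-1/2}),\qquad t>0 .
\end{equation}
The function $g_\lambda=h(\lambda r)\cos\vartheta$ satisfies
$(\Delta+\lambda^2)g_\lambda=0$ for $r>0$.

If $P$ is empty, let $\chi=1$. Otherwise put $d_0=\dist(P,\pO)$ and
$\delta=\Lambda^{-1/2}$, and let $\vartheta_p$ be the direction of $p$. Choose
smooth functions $\kappa(r)$ and $\zeta(\vartheta)$, with values in $[0,1]$, as
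follows.
\begin{itemize}
\item $\kappa=1$ for $r\le d_0/4$, and $\kappa=0$ for $r\ge d_0/2$.
\item $\zeta=0$ within distance $\delta$ of some $\vartheta_p$, and $\zeta=1$ at
distance at least $2\delta$ from all of them. Also
$|\zeta'|\le C\delta^{-1}$ and $|\zeta''|\le C\delta^{-2}$.
\end{itemize}
Set $\chi=\kappa+(1-\kappa)\zeta$. Then $\chi=1$ near $y$, and $\chi=0$ near the
removed rays. Thus
\[
W_\lambda=e^{i\Theta}\chi g_\lambda
\]
is smooth on $\R^2\setminus\{y\}$ and vanishes near $P$. By \eqref{gauge},
$(H-\lambda^2)W_\lambda=R_\lambda+S_\lambda$ for $r>0$, where
\begin{align*}
R_\lambda&=e^{i\Theta}\chi\,
\big(2i\beta\,\partial_\vartheta g_\lambda+qg_\lambda\big),\\
S_\lambda&=e^{i\Theta}\big(-2\nabla\chi\cdot\nabla g_\lambda
-g_\lambda\Delta\chi+2i\beta g_\lambda\partial_\vartheta\chi\big).
\end{align*}

\begin{lemma}\label{errors}
For large $\Lambda$ and $j\in I_\Lambda$, we have
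$\int_\Omega|\psi_jR_{\lambda_j}|\,dx\le C\Lambda^{-1/2}$. Moreover, the numbers
$e_j(y)=|\langle\psi_j,S_{\lambda_j}\rangle_{L^2(\Omega)}|$ satisfy
\[
\sum_{j\in I_\Lambda}e_j(y)^2\le C\Lambda^{3/2}.
\]
\end{lemma}

\begin{proof}
Since $|R_\lambda|\le C|h(\lambda r)|$, the bounds \eqref{hbound} and \eqref{L4}
give
\[
\int_\Omega|\psi_jR_{\lambda_j}|\,dx
\le C\Lambda^{-1}\|\psi_j\|_4\|r^{-1}\|_{4/3}
+C\Lambda^{-1/2}\|\psi_j\|_2\|r^{-1/2}\|_2
\le C\Lambda^{-1/2}.
\]

Now let $\Lambda/2-1\le\lambda\le\Lambda+1$. The part of $\Omega$ on which
$\chi$ is not locally constant has area $O(\delta)$ and lies in
$\{r\ge d_0/4\}$. There
\[
|\partial_r\chi|\le C,\qquad|\partial_\vartheta\chi|\le C\Lambda^{1/2},
\qquad|\Delta\chi|\le C\Lambda,
\]
while
\[
|g_\lambda|+|\partial_\vartheta g_\lambda|\le C\Lambda^{-1/2},\qquad
|\partial_rg_\lambda|\le C\Lambda^{1/2}.
\]
The last two bounds also hold for
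$\partial_\lambda g_\lambda=rh'(\lambda r)\cos\vartheta$. Neither $\chi$ nor
$\Theta$ depends on $\lambda$. Hence $S_\lambda$ and $\partial_\lambda S_\lambda$
are $O(\Lambda^{1/2})$ pointwise, and
\begin{equation}\label{Snorm}
\|S_\lambda\|_2^2+\|\partial_\lambda S_\lambda\|_2^2
\le C\Lambda\delta=C\Lambda^{1/2}.
\end{equation}
If $\mu$ is an integer and $\mu\le\lambda_j<\mu+1$, then
\[
e_j(y)^2\le2|\langle\psi_j,S_\mu\rangle|^2
+2\int_\mu^{\mu+1}|\langle\psi_j,\partial_\lambda S_\lambda\rangle|^2d\lambda .
\]
By Bessel's inequality and \eqref{Snorm}, the sum over these $j$ is
$O(\Lambda^{1/2})$. There are $O(\Lambda)$ relevant values of $\mu$.
\end{proof}

\subsection{Green's formula}

\begin{lemma}\label{pointwise}
For large $\Lambda$, $j\in I_\Lambda$ and $y\in\pO$,
\[
|u_j(y)|\le C\Lambda^{1/2}\|u_j\|_1+C\Lambda^{-1/2}+e_j(y).
\]
\end{lemma}

\begin{proof}
We drop the index $j$ and write $W=W_\lambda$. Let
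$\Omega_\rho=\Omega\cap\{r>\rho\}$, with outward normal $n$. Since $W$ vanishes
near $P$, Green's formula gives
\[
-\int_{\Omega_\rho}\psi\,\overline{(R_\lambda+S_\lambda)}\,dx
=\int_{\partial\Omega_\rho}
\big(\psi\,\overline{D_nW}-\overline W\,D_n\psi\big)\,ds .
\]
On $\pO$ the integrand on the right is $-\lambda\overline Wu$. On the arc
$r=\rho$ we have $\chi=1$ and $D_n=-D_r$. As $A'$ has no radial component, the
integrand there is
\[
e^{-i\Theta}\big(g_\lambda D_r\psi-\psi\,\partial_rg_\lambda\big).
\]
We insert $\psi=\lambda u(y)r\cos\vartheta+O(r^2)$ and
$D_r\psi=\lambda u(y)\cos\vartheta+O(r)$. The integrand becomes
$\rho^{-1}(2u(y)\cos^2\vartheta+o(1))$ as $\rho\to0$. The arc is asymptotically a
half circle, so its contribution tends to $\pi u(y)$. Hence
\begin{equation}\label{bie}
\pi u(y)=\lambda\int_{\pO}\overline W\,u\,ds
-\int_\Omega\psi\,\overline{(R_\lambda+S_\lambda)}\,dx .
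\end{equation}
For $x\in\pO$, smoothness of the boundary gives
$|\nu(y)\cdot(x-y)|\le C|x-y|^2$, that is, $|\cos\vartheta|\le Cr$. By
\eqref{hbound},
\[
\lambda|W|\le C\lambda r\big((\lambda r)^{-1}+(\lambda r)^{-1/2}\big)
\le C\Lambda^{1/2}\qquad\text{on }\pO .
\]
The lemma follows from \eqref{bie} and Lemma \ref{errors}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
Multiply the inequality of Lemma \ref{pointwise} by $|u_j(y)|$ and integrate
over $\pO$. This gives
\[
\|u_j\|_2^2\le C\Lambda^{1/2}\|u_j\|_1^2
+\big(C\Lambda^{-1/2}+\|e_j\|_2\big)\|u_j\|_2 .
\]
Lemma \ref{errors} shows that $\sum_{j\in I_\Lambda}\|e_j\|_2^2\le
C\Lambda^{3/2}$. By Chebyshev's inequality and Lemma \ref{rellich}, all but
$O(\Lambda^{3/2})$ indices in $I_\Lambda$ satisfy both $\|e_j\|_2\le c_0/4$ and
$\|u_j\|_2\ge c_0$. For these indices and large $\Lambda$, the last term is at
most $\frac12\|u_j\|_2^2$. Thus $c_0^2/2\le C\Lambda^{1/2}\|u_j\|_1^2$.
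\end{proof}

\section{A Kuznecov inequality: Proof of Proposition \ref{upper}}

We begin with the upper bound for periods against a fixed function.

\begin{lemma}\label{kuznecov}
For $\Lambda\ge1$ and $f\in L^2(\pO)$,
\[
\sum_{j\in I_\Lambda}\Big|\int_{\pO}u_j\bar f\,ds\Big|^2\le C\Lambda\|f\|_2^2 .
\]
Also $\|u_j\|_2^2\le C\Lambda$ for each $j\in I_\Lambda$.
\end{lemma}

\begin{proof}
Let $F=\sum_{j\in I_\Lambda}c_j\psi_j$. Then $\|DF\|_2\le\Lambda\|F\|_2$ and
$\|HF\|_2\le\Lambda^2\|F\|_2$. Fix a collar $U$ of $\pO$ whose closure misses
$P$. Elliptic regularity for the Dirichlet problem gives
$\|F\|_{H^k(U)}\le C\Lambda^k\|F\|_2$ for $k=1,2$. By the trace inequality,
\[
\|\partial_\nu F\|_{L^2(\pO)}^2\le C\|F\|_{H^1(U)}\|F\|_{H^2(U)}
\le C\Lambda^3\|F\|_2^2 .
\]
Since $\lambda_j>\Lambda/2$, the map $(c_j)\mapsto\sum c_ju_j$ from
$\ell^2(I_\Lambda)$ to $L^2(\pO)$ has norm $O(\Lambda^{1/2})$. This gives the
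second assertion. The first is the same bound for the adjoint.
\end{proof}

We wish to test $u_j$ against its own phase, which depends on $j$. A dyadic
decomposition allows this at the cost of a logarithm.

\begin{proof}[Proof of Proposition \ref{upper}]
Parametrize $\pO$ by $\R/2\pi\Z$, proportionally to arclength. Put
$f_j=u_j/|u_j|$ and $K_j=1+\Var(u_j)$. The ordinary total variation of $f_j$ is
at most $\Var(u_j)+\int_{\pO}|A|\le CK_j$. As $|f_j|\le1$,
\[
\|f_j(\cdot+t)-f_j\|_2^2\le2\|f_j(\cdot+t)-f_j\|_1\le CK_j|t| .
\]
Let $\Gamma_0=\{0\}$, and let $\Gamma_\ell=\{n\in\Z:2^{\ell-1}\le|n|<2^\ell\}$
for $\ell\ge1$. If $\ell\ge1$ and $t=2^{-\ell}$, then $|e^{int}-1|\ge c$ on
$\Gamma_\ell$. Parseval's identity therefore gives
\[
\sum_{n\in\Gamma_\ell}|\hat f_j(n)|^2\le CK_j2^{-\ell},
\]
and this holds trivially for $\ell=0$ as well. Set
$s_{j,\ell}=(\sum_{n\in\Gamma_\ell}|\hat u_j(n)|^2)^{1/2}$. By Parseval and
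Cauchy--Schwarz,
\begin{equation}\label{L1}
\|u_j\|_1=\int_{\pO}u_j\bar f_j\,ds
\le CK_j^{1/2}\sum_{\ell\ge0}2^{-\ell/2}s_{j,\ell}.
\end{equation}

Applying Lemma \ref{kuznecov} to each exponential gives
$\sum_{j\in I_\Lambda}s_{j,\ell}^2\le C2^\ell\Lambda$. The same sum is at most
$C\sum_{j\in I_\Lambda}\|u_j\|_2^2\le C\Lambda^3$, by Lemmas \ref{weyl} and
\ref{kuznecov}. So \eqref{L1} and Minkowski's inequality yield
\[
\Big(\sum_{j\in I_\Lambda}\frac{\|u_j\|_1^2}{K_j}\Big)^{1/2}
\le C\sum_{\ell\ge0}\min\big(\Lambda^{1/2},2^{-\ell/2}\Lambda^{3/2}\big)
\le C\Lambda^{1/2}\log\Lambda .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{mean}}

\subsection{Proof of Theorem \ref{analytic}}

Let $\Lambda$ be large. Each exceptional index in Proposition \ref{lower}
contributes at most $1$ to the sum. All other $j\in I_\Lambda$ satisfy
$1\le C\Lambda^{1/2}\|u_j\|_1^2$. By Proposition \ref{upper},
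\[
\sum_{j\in I_\Lambda}\frac1{1+\Var(u_j)}
\le C\Lambda^{3/2}
+C\Lambda^{1/2}\sum_{j\in I_\Lambda}\frac{\|u_j\|_1^2}{1+\Var(u_j)}
\le C\Lambda^{3/2}(\log\Lambda)^2 .
\]
We sum this over $\Lambda,\Lambda/2,\Lambda/4,\dots$, and absorb the finitely
many small frequencies into the constant. \qed

\subsection{The stream function}

We turn to Theorem \ref{topology}. From now on $\psi$ is a single
eigenfunction. We may assume that $Z=Z_\psi$ is finite, since otherwise there is
nothing to prove. The constants in the next two lemmas may depend on $\psi$;
they do not enter the final inequality.

On $\Omega\setminus Z$ define the phase factor and the velocity,
\[
w=\psi/|\psi|,\qquad\xi=d\arg\psi-A .
\]
Then $Dw=iw\xi$ and $d\xi=-B\,dx$. Set $\alpha_z=0$ for $z\in Z\setminus P$. For
each $z\in Z$,
\begin{equation}\label{period}
\lim_{\rho\to0}\oint_{|x-z|=\rho}\xi=2\pi\big(m(z)-\alpha_z\big).
\end{equation}
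The current $\mathcal J=\Im(\bar\psi D\psi)$ is smooth on
$\overline\Omega\setminus P$, and it equals $|\psi|^2\xi$ on $\Omega\setminus Z$.
We write $*$ for the Hodge star, so that $\xi\wedge*\xi=|\xi|^2dx$.

\begin{lemma}\label{stream}
There is a real function $\Psi$, continuous on $\overline\Omega$ and smooth on
$\overline\Omega\setminus P$, such that $d\Psi=*\mathcal J$ and $\Psi=0$ on
$\pO$.
\end{lemma}

\begin{proof}
Since $V-\lambda^2$ is real,
\[
d{*\mathcal J}=\Im\big(\bar\psi(D_1^2+D_2^2)\psi\big)\,dx=0
\quad\text{on }\Omega\setminus P .
\]
Fix $p\in P$. For large $n$, let $a_n$ be the $L^2$ norm of $\psi/|x-p|$ on the
annulus $2^{-n-1}<|x-p|<2^{-n+2}$. By \eqref{hardy}, $\sum a_n^2<\infty$. When
this annulus is rescaled to unit size, the coefficients of the equation are
bounded in $C^\infty$, uniformly in $n$. Interior estimates give
\[
|\psi|\le Ca_n,\qquad|D\psi|\le C2^na_n,\qquad|\mathcal J|\le C2^na_n^2
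\]
for $2^{-n}\le|x-p|\le2^{-n+1}$. The period of $*\mathcal J$ around $p$ is
therefore $O(a_n^2)$ for every $n$, and so it is zero.

As $\Omega$ is simply connected, $*\mathcal J$ has a primitive $\Psi$ on
$\overline\Omega\setminus P$. Its oscillation on the $n$th closed annulus is
$O(a_n^2)$, which is summable. Hence $\Psi$ extends continuously to $p$.
Finally, $\mathcal J=0$ on the connected curve $\pO$. So $\Psi$ is constant
there, and we subtract this constant.
\end{proof}

Let $U=\{x\in\Omega:\dist(x,\pO)<t_0\}$, with $t_0$ so small that $\overline U$
is a smooth collar disjoint from $Z$.

\begin{lemma}\label{integrable}
The form $\xi$ is integrable on $U$.
\end{lemma}

\begin{proof}
It suffices to work near a point $y\in\pO$. Extend $\psi$ smoothly across the
boundary. By Lemma \ref{order} it vanishes to some finite order $n$ at $y$.
Choose a direction $e$ with $\partial_e^n\psi(y)\ne0$, and linear coordinates
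$(t,s)$ centred at $y$ with $\partial_t=\partial_e$. The Malgrange preparation
theorem \cite[Theorem 7.5.5]{Ho}, which applies to complex functions, gives
\[
\psi(t,s)=b(t,s)\big(t^n+b_{n-1}(s)t^{n-1}+\dots+b_0(s)\big)
\]
near $y$, with smooth coefficients and $b\neq0$. Let $\tau_1,\dots,\tau_n$ be
the complex roots of the polynomial for a fixed $s$. Where $\psi\ne0$,
\[
\partial_t\arg\psi=\Im\frac{\partial_tb}{b}+\sum_{k=1}^n\Im\frac1{t-\tau_k}.
\]
Each term of the sum has $L^1(dt)$ norm at most $\pi$. By Fubini's theorem,
$\partial_e\arg\psi$ is integrable on the part of $U$ near $y$. There are two
independent choices of $e$, and $A$ is bounded on $U$, so the lemma follows.
\end{proof}

\subsection{Topological arguments: the circulation inequality}

\begin{proof}[Proof of Theorem \ref{topology}]
Fix a smooth, odd, non-decreasing function $G$ with $G=0$ on $[0,1/2]$ and $G=1$
on $[1,\infty)$. Let $\sigma>0$ be smaller than every non-zero value
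$|\Psi(z)|$, $z\in Z$, and put
\[
\gamma_\sigma=G(\Psi/\sigma).
\]
By Lemma \ref{stream}, $\gamma_\sigma$ has compact support in $\Omega$ and is
constant near each point of $Z$. In particular it is smooth, and so is
$|\gamma_\sigma|$, because $G$ vanishes near $0$.

Since $d\Psi=|\psi|^2{*\xi}$ and $G'\ge0$, on $\Omega\setminus Z$ we have
\[
d\gamma_\sigma\wedge\xi=-\sigma^{-1}G'(\Psi/\sigma)|\psi|^2|\xi|^2dx
=-|d\gamma_\sigma|\,|\xi|\,dx .
\]
Apply Stokes' theorem to $\gamma_\sigma\xi$ on $\Omega$ with small discs about
the points of $Z$ removed, and let the radii tend to zero. By \eqref{period},
\begin{equation}\label{circ}
\int_\Omega|d\gamma_\sigma|\,|\xi|\,dx
=2\pi\sum_{z\in Z}\gamma_\sigma(z)\big(m(z)-\alpha_z\big)
-\int_\Omega\gamma_\sigma B\,dx .
\end{equation}
As $|\gamma_\sigma|\le1$, the right side is at most $2\pi N(\psi)+\Phi$.

We now transfer this bound to the boundary. Let $\varphi\in C^\infty(\pO)$ with
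$|\varphi|\le1$. Extend it smoothly to $\overline\Omega$ so that
$|\varphi|\le1$ everywhere and $\varphi=0$ at distance at least $t_0/2$ from
$\pO$. On $U$ the function $w$ is smooth, and direct differentiation gives
\begin{align}
d(\bar\varphi\,Dw)&=\overline{D\varphi}\wedge Dw-iB\bar\varphi w\,dx,
\label{id1}\\
d(w\,\overline{D\varphi})&=-\overline{D\varphi}\wedge Dw+iB\bar\varphi w\,dx.
\label{id2}
\end{align}
Multiply \eqref{id1} by $|\gamma_\sigma|$ and integrate by parts. There are no
boundary terms, because $\gamma_\sigma\varphi$ has compact support in $U$. Using
$|Dw|=|\xi|$ and \eqref{circ}, we find
\[
\Big|\int_U|\gamma_\sigma|\,\overline{D\varphi}\wedge Dw\Big|
\le\int_U|d\gamma_\sigma|\,|\xi|\,dx+\int_U|B|\,dx
\le2\pi N(\psi)+\Phi+\int_U|B|\,dx .
\]
As $\sigma\to0$, the function $|\gamma_\sigma|$ tends pointwise to the indicator
function of $\{\Psi\ne0\}$. On the set $\{\Psi=0\}\cap U$ we have $d\Psi=0$
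almost everywhere, and hence $Dw=0$ almost everywhere. By Lemma
\ref{integrable} and dominated convergence,
\begin{equation}\label{wedge}
\Big|\int_U\overline{D\varphi}\wedge Dw\Big|
\le2\pi N(\psi)+\Phi+\int_U|B|\,dx .
\end{equation}

Finally, integrate \eqref{id2} over $\{x\in U:\dist(x,\pO)>t\}$ and let
$t\to0$. Along the inward normal at a point where $u\ne0$, the function $w$
tends to $-u/|u|$. This covers all but finitely many points of $\pO$. Stokes'
theorem, dominated convergence and \eqref{wedge} therefore give
\[
\Big|\int_{\pO}\frac u{|u|}\,\overline{D\varphi}\,\Big|
\le2\pi N(\psi)+\Phi+2\int_U|B|\,dx .
\]
The left side depends only on $\varphi|_{\pO}$. We let $t_0\to0$ and take the
supremum over $\varphi$.
\end{proof}

\begin{remark}\label{sharp}
The inequality is sharp. Take the unit disc with $A=0$ and $V=0$, and
$\psi=J_m(\lambda r)e^{im\theta}$, where $m\ge1$ and $\lambda$ is the first
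positive zero of the Bessel function $J_m$. Then $N(\psi)=m$ and
$\Var(u)=2\pi m$. Simple connectivity cannot be dropped from Theorem
\ref{topology}: for every $m$, a round annulus has an eigenfunction
$R(r)e^{im\theta}$ with $R>0$.
\end{remark}

Theorem \ref{topology} gives $1+\Var(u_j)\le C(1+N(\psi_j))$. Together with
Theorem \ref{analytic}, this proves Theorem \ref{mean}.

\appendix
\section{Density one: Proof of Theorem \ref{main}}

A set $S\subset\mathbb N$ has density one if
$\#\{j\le n:j\notin S\}=o(n)$. Put $k(t)=t^{1/2}(\log t)^{-2-\epsilon}$, and
choose $t_1>1$ so that $k$ is increasing and at least $1$ on $[t_1,\infty)$.
Define
\[
S=\{j:\lambda_j\ge t_1,\ N(\psi_j)\ge k(\lambda_j)\}.
\]
Let $n$ be large and $\Lambda=\lambda_n$. If $j\le n$, $\lambda_j\ge t_1$ and
$j\notin S$, then $1+N(\psi_j)\le2k(\Lambda)$. Theorem \ref{mean} gives
\[
\#\{j\le n:j\notin S\}
\le O_\epsilon(1)+Ck(\Lambda)\Lambda^{3/2}(\log\Lambda)^2
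=O_\epsilon(1)+\frac{C\Lambda^2}{(\log\Lambda)^{\epsilon}} .
\]
By Lemma \ref{weyl} we have $\lambda_n^2\asymp n$, so the right side is $o(n)$.
\qed

\end{document}
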